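\documentclass[prx,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Unbounded transmon-cavity entanglement from a constant drive, and the optimal lifetime of strong entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuous-variable entanglement that a drive creates from the vacuum between a multilevel transmon and a lossy cavity, using the full nonlinear master equation. Without the anharmonicity there is no entanglement. With it, we prove that a constant drive generates arbitrarily large logarithmic negativity. This holds for any coupling and loss rate if the anharmonicity is small enough, and for any anharmonicity and loss rate if the coupling is large enough. We also determine how long strong entanglement can last. With at most $\bar N\gg1$ excitations on average and loss rate $\gamma$, the longest time for which any drive can hold the covariance-matrix logarithmic negativity above a level $M\ge\ln10$ is $e^{-M}\gamma^{-1}\ln\bar N$, up to an absolute constant factor. A constant drive already attains the $\ln\bar N$ growth at every coupling strength.
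\end{abstract}

\maketitle

\section{Introduction}

Entanglement between oscillators is the basic resource of continuous-variable quantum information processing, and photon loss is the main obstacle to producing it. For a given device one would like to know how much entanglement can be made in the presence of loss, and for how long it can be kept.

A transmon capacitively coupled to a driven cavity is the standard unit of circuit quantum electrodynamics \cite{blais}. When its higher levels are kept, the transmon is a Kerr oscillator, and the device is a two-mode system with one nonlinearity and one drive. Wu \emph{et al.} \cite{wu} studied its continuous-variable entanglement numerically, starting from the vacuum. They reported a logarithmic negativity of order $0.1$ at their reference drive, which grows with the drive and disappears above a threshold loss rate. Their moment equations omit the anharmonicity.

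Much of the work on related models concerns stationary states. Rice \emph{et al.} \cite{rice} treated a weakly driven atom in a cavity. Meaney \emph{et al.} \cite{meaney} found numerically that the entanglement between a Duffing oscillator and a cavity peaks near a classical bifurcation. A stable parametric amplifier is limited to a logarithmic negativity of $\ln2$, and larger stationary values have been obtained with engineered reservoirs \cite{stannigel,clerk}. Outside the stationary regime, van Enk \cite{enk} showed that lossless Kerr evolution followed by a beam splitter gives unbounded entanglement. The work closest to ours concerns unstable \emph{quadratic} models with loss, in which the entanglement settles on a plateau while the photon number diverges \cite{galve,arisoy}. Yu \emph{et al.} \cite{yu} recently computed this plateau for a dissipative dimer. These models prescribe a parametric interaction that never saturates. They therefore do not decide whether a linear drive can bring a nonlinear device into such a regime, or how long the regime lasts at finite energy.

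Here we answer both questions for the master equation of Ref.~\cite{wu}, without linearizing it or truncating its levels. We prove that a constant drive produces arbitrarily large entanglement, even when the coupling is much weaker than the loss. We then bound the lifetime of strong entanglement under any drive, and show that the bound is attained up to a constant factor. All results are analytical.

\section{Physical Model and Dynamical Equations}

In the frame rotating with the drive, and with $\hbar=1$, the model is
\begin{align}
H&=\omega_a a^\dagger a+\omega_b b^\dagger b-\frac{E_c}{2}b^{\dagger2}b^2+g(a^\dagger b+ab^\dagger)+Ea^\dagger+E^*a,\label{H}\\
\dot\rho&=-i[H,\rho]+\gamma\left(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\right),\qquad\rho(0)=|0,0\rangle\langle0,0|.\label{ME}
\end{align}
Here $a$ and $b$ are the cavity and transmon modes, and $\omega_a,\omega_b$ are their detunings from the drive. The anharmonicity is $E_c$, the coupling is $g>0$, and the cavity loss rate is $\gamma>0$. For constant real $E$, a common phase rotation of the two modes gives the model of Ref.~\cite{wu}. Where stated, we also allow a continuous complex drive $E(t)$. The mean excitation number $N(t)=\av{a^\dagger a+b^\dagger b}$ obeys $\dot N\le2|E|\sqrt N$, so
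\begin{equation}
N(t)\le t^2\max|E|^2.\label{Nbound}
\end{equation}

For $E_c>0$ we separate the mean field from the fluctuations. Choose a frequency $\mu$, which will be the Kerr shift of the driven transmon, and take it as the unit of frequency. Put $K=E_c/\mu$ and $f=E\sqrt K$, and let
\begin{equation}
\dot\alpha=-i(\omega_a\alpha+g\beta+f)-\tfrac\gamma2\alpha,\qquad
\dot\beta=-i\left[(\omega_b-|\beta|^2)\beta+g\alpha\right],\qquad\alpha(0)=\beta(0)=0.\label{cl}
\end{equation}
The displacement $a\to a+\alpha/\sqrt K$, $b\to b+\beta/\sqrt K$ turns Eq.~\eqref{ME} exactly into an equation of the same form, with
\begin{equation}
H'=\omega_aa^\dagger a+(\omega_b-2|\beta|^2)b^\dagger b+g(a^\dagger b+ab^\dagger)
-\left(\tfrac12\beta^2b^{\dagger2}+\sqrt K\beta\,b^{\dagger2}b+\mathrm{h.c.}\right)-\tfrac K2b^{\dagger2}b^2.\label{Hp}
\end{equation}
Displacements do not change the entanglement.

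We use two measures of entanglement. The first is the one used in Ref.~\cite{wu},
\begin{equation}
E_N=\max[0,-\ln2\nu_-],
\end{equation}
where $\nu_-$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix \cite{simon,vidal}. The second is the logarithmic negativity of the state itself, $\mathcal E=\ln\|\rho^{T_b}\|_1$. They agree on Gaussian states, but in general $\mathcal E$ can be smaller than $E_N$ \cite{wolf}.

A Hermitian observable $O$ that is linear in the quadratures is the sum of a cavity part $O^a$ and a transmon part $O^b$. For two such observables, write $[O_1^a,O_2^a]=i\kappa_a$ and $[O_1^b,O_2^b]=i\kappa_b$. With $\Delta O$ the standard deviation, define
\begin{equation}
Q=\max_{O_1,O_2}\frac{|\kappa_a|}{\Delta O_1\,\Delta O_2}.
\end{equation}

\begin{lemma}\label{cov}
Every two-mode state with finite second moments satisfies
\begin{equation}
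Q-1\le e^{E_N}\le Q+1,\qquad\mathcal E\ge2\ln\cosh(E_N/2)\ge E_N-\ln4.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{B}. The first statement is a form of the product criterion \cite{giov}. The idea of bounding the negativity of non-Gaussian states by second moments appears in Ref.~\cite{hyllus}. By the second statement, every lower bound on $E_N$ below also holds for $\mathcal E$ after subtracting $\ln4$.

\section{Results and Discussion}

We first note that the anharmonicity cannot be dropped. This is an instance of the known fact that passive linear optics does not entangle classical light \cite{kim}.

\begin{proposition}
If $E_c=0$, then $\rho(t)$ is a product of coherent states, and $E_N=\mathcal E=0$ at all times.
\end{proposition}

\begin{proof}
Displace both modes by the solution of their linear amplitude equations. This removes the drive, and the vacuum is stationary under what remains.
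\end{proof}

Apart from evident misprints, the moment equations in Appendix~A of Ref.~\cite{wu} are those of the case $E_c=0$. Their exact solution has the covariance matrix of the vacuum, so they cannot account for the nonzero values reported there.

For $E_c>0$, choose an angle $0<\theta<\pi/4$, write $s=\sin\theta$ and $c=\cos\theta$, and set
\begin{equation}
\omega_a=\tfrac32\mu+g\cot\theta,\qquad\omega_b=\tfrac32\mu+g\tan\theta,\qquad E=\frac{F\mu^{3/2}}{s\sqrt{E_c}}.\label{par}
\end{equation}
Thus $(\omega_a-\frac32\mu)(\omega_b-\frac32\mu)=g^2$, which is the normal-mode resonance $\omega_a\omega_b=g^2$ displaced by a multiple of the Kerr shift. For a time horizon $T$, put
\begin{equation}
\varepsilon=\frac{s\mu}{g}+s^2\mu\min(T,\gamma^{-1}),\qquad\lambda=\frac{\sqrt3}{2}.
\end{equation}
For any $g$, $\gamma$ and $\mu$, a small $s$ makes $\varepsilon$ small, uniformly in $T$.

\begin{theorem}\label{main}
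For each $0<\eta<1/10$ there is a constant $C$, depending only on $\eta$, with the following property. Suppose that $\gamma\le2\mu$, $\mu T\ge C$ and $\varepsilon\le1/C$. Then there is a number $F$ with $|F-\frac12|\le\eta$ such that, for the constant drive \eqref{par}, every $E_c>0$ and all $0\le t\le T$,
\begin{equation}
\frac1{1+e^{E_N(t)}}\le(1+\eta)\sqrt{\frac{\gamma}{4\sqrt3\,\mu}}
+C\left[\varepsilon+\frac{e^{-(\lambda-\eta)\mu t}}{s}+\sqrt{\frac{E_c}{\mu}}\,\frac{e^{(2+\eta)\mu t}}{s}\right].\label{master}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A}. The drive is chosen so that the mean field travels from the origin to a saddle point and stays near it. There the transmon-like normal mode is squeezed at the rate $\lambda\mu$. This mode overlaps the cavity only with amplitude $s$, but its loss rate is only $s^2\gamma$. The two effects cancel, so the first term of Eq.~\eqref{master} contains neither $s$ nor $g$. The last two terms describe the build-up of the entanglement and the growth of non-Gaussian corrections. At times when the bracket is negligible, $E_N$ is at least $\frac12\ln(\mu/\gamma)$ up to an additive constant.

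\begin{corollary}\label{peak}
Let $E_N^{\max}$ be the supremum of $E_N(t)$ over time, both detunings and the constant drive.

(i) For any fixed $g,\gamma>0$, $E_N^{\max}\ge\frac1{25}\ln(\gamma/E_c)-O(1)$ as $E_c\to0^+$.

(ii) For any fixed $E_c,\gamma>0$, $E_N^{\max}\ge\frac1{14}\ln(g/E_c)-O(1)$ as $g\to\infty$.
\end{corollary}

\begin{proof}
Take $\eta=0.01$, so that $(2+\eta)/(\lambda-\eta)<2.35$, and take $t=T$. In the two cases choose
\begin{align*}
\text{(i)}\quad&L=(\gamma/E_c)^{1/25},&\mu&=\gamma L^2,&s&=L^{-3},&\mu T&=4\ln L/(\lambda-\eta);\\
\text{(ii)}\quad&L=(g/E_c)^{1/14},&\mu&=g,&s&=L^{-1},&\mu T&=2\ln L/(\lambda-\eta).
\end{align*}
The hypotheses of Theorem~\ref{main} hold for large $L$, and the first three terms of Eq.~\eqref{master} are $O(1/L)$. The last term is $O(L^{3-13.5+9.4})$ in case (i) and $O(L^{1-7+4.7})$ in case (ii). Both are $O(1/L)$.
\end{proof}

Part (ii) shows that tuning the four parameters varied in Ref.~\cite{wu} gives unbounded entanglement at every anharmonicity and loss rate. Part (i) shows that strong coupling is not required. It also shows that the limit $E_c\to0$ is singular, since $E_N^{\max}$ diverges in the limit but vanishes at $E_c=0$. The next result, proved in Appendix~\ref{B}, limits what any drive can do.

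\begin{theorem}\label{conv}
For all parameters, every continuous drive $E(t)$ and all $0\le t_1<t_2$,
\begin{equation}
e^{E_N(t)}\le8N(t)+5,\qquad
\int_{t_1}^{t_2}\left(e^{E_N(t)}-5\right)dt\le\frac8\gamma\left[1+\ln\left(1+\frac{N(t_2)}2\right)\right].\label{budget}
\end{equation}
\end{theorem}

In Corollary~\ref{peak}, $N$ is at most a power of $L$ by Eq.~\eqref{Nbound}. The entanglement obtained there is therefore of order $\ln N$, which is the best possible order. The second inequality holds because loss from a strongly entangled state produces entropy quickly, while two modes with $N$ excitations can hold an entropy of only about $2\ln N$.

We now turn to the lifetime. For a level $M>0$ and an excitation budget $\bar N$, consider intervals $[t_1,t_2]$ on which $E_N\ge M$, with $N(t)\le\bar N$ for all $t\le t_2$. Let $\mathcal T_{\rm const}$ be the supremum of $t_2-t_1$ at fixed $g$ and $\gamma$, taken over $E_c$, the detunings and constant drives. Let $\mathcal T\ge\mathcal T_{\rm const}$ be the supremum when $g$ and the time dependence of the drive are free as well.

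\begin{theorem}\label{life}
There is an absolute constant $c_0>0$ such that, for all $g,\gamma,M>0$ and $\bar N\to\infty$,
\begin{equation}
\frac{\gamma\mathcal T_{\rm const}}{\ln\bar N}\ge\frac{\sqrt3-o(1)}{(e^M+1)^2},\qquad
\frac{c_0-o(1)}{e^M}\le\frac{\gamma\mathcal T}{\ln\bar N}\le\frac{8+o(1)}{e^M-5},
\end{equation}
where the last inequality assumes $M>\ln5$.
\end{theorem}

\begin{proof}
The upper bound follows from Eq.~\eqref{budget}.

For the first lower bound, fix any $\mu>\gamma(e^M+1)^2/(4\sqrt3)$. Then $\gamma<2\mu$. Choose $\eta$, and then $s$, so small that the first two terms of Eq.~\eqref{master} add up to less than $1/(1+e^M)$ for every $T$. As $E_c\to0$, Theorem~\ref{main} gives $E_N\ge M$ from a time $t_1=O(1)$ until
\[
t_2=T=\frac{\ln(\mu/E_c)}{2(2+\eta)\mu}-O(1).
\]
By Eq.~\eqref{Nbound}, $N=O(t_2^2/E_c)$ up to this time. The budget can therefore be met with $\ln(\mu/E_c)=(1-o(1))\ln\bar N$. Finally let $\eta\to0$ and let $\mu$ decrease to its lower limit.

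The lower bound on $\mathcal T$ is proved in Appendix~\ref{A}.
\end{proof}

For $M\ge\ln10$, Theorem~\ref{life} determines $\mathcal T$ up to an absolute factor. The protocol that attains it uses $\omega_a=\omega_b=g$, the working point of Fig.~4 of Ref.~\cite{wu}, and a drive that is constant after a short initial pulse. It holds the system at a saddle with two contracting directions, so that both observables in $Q$ are squeezed. The construction of Theorem~\ref{main} squeezes only one, which is why it gives $e^{-2M}$ in place of $e^{-M}$.

\section{Conclusion}

In the driven transmon-cavity model, all entanglement created from the vacuum is due to the anharmonicity. A constant drive can make it arbitrarily large at any loss rate, and can hold it above any level for a time proportional to $\ln\bar N$. No drive improves on this growth, and over all drives the optimal lifetime at a high level $M$ is of order $e^{-M}\gamma^{-1}\ln\bar N$.

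These are statements about the model \eqref{H}--\eqref{ME}, in which the transmon has no loss of its own. The protocols need many excitations and a finely tuned drive. They are suited to weakly anharmonic circuits, since the Kerr description of a conventional transmon fails at high excitation. We have not optimized the constants in Corollary~\ref{peak}. It remains open whether a constant drive can attain the factor $e^{-M}$, and whether it can give unbounded entanglement when $E_c$, $g$ and $\gamma$ are all fixed.

\appendix

\section{Time evolution of the moments}\label{A}

We first justify working with moments. Let $\hat n=a^\dagger a+b^\dagger b$. Without the drive, the evolution preserves the Hermitian operators supported on $\hat n\le m$ and contracts their trace norm. The drive term maps them to operators supported on $\hat n\le m+1$, with norm at most $4|E|\sqrt{m+1}$. The $k$th term of the Dyson series in the drive is thus supported on $\hat n\le k$ and has trace norm at most $(4t\max|E|)^k/\sqrt{k!}$. Hence all moments are finite and obey their Heisenberg equations. They are also the limits, as $m\to\infty$, of the moments of the model compressed to $\hat n\le m$. Indeed, its series obeys the same bound and agrees up to order $m$.

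In the rest of this appendix $\mu=1$, and we work in the displaced frame \eqref{Hp} unless stated otherwise. For an observable $O(t)$, let $O'$ denote the adjoint generator applied to $O$, plus its explicit time derivative. Then
\begin{equation}
\begin{aligned}
a'&=-(i\omega_a+\tfrac\gamma2)a-igb,\\
b'&=-i\omega_bb-iga+i(2|\beta|^2b+\beta^2b^\dagger)+R,\qquad R=i\sqrt K(2\beta b^\dagger b+\beta^*b^2)+iKb^\dagger b^2.
\end{aligned}\label{drift}
\end{equation}
Write $a=(x_a+ip_a)/\sqrt2$ and $\vv a=(x_a,p_a)^T$, and define $\vv b$ and $\vv R$ in the same way. Put $\varrho=\av{\vv R^T\vv R}^{1/2}$. If $O$ is Hermitian and linear, with cavity part $\ell\cdot\vv a$, then
\begin{equation}
\frac d{dt}\av{O^2}=\av{OO'+O'O}+\frac\gamma2|\ell|^2.\label{ito}
\end{equation}

\subsection{The nonlinear remainder}

The next estimate adapts the number-moment method for mean-field limits \cite{hepp}.

\begin{lemma}\label{mom}
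Let $0<\eta<1$. Suppose that $|\beta|\le3$ and $|f|\le f_0$ on $[0,T]$, where $f_0\ge1$, and that $|\beta|^2\le1+\eta/4$ on $[t_0,T]$. For every $t\le T$ with $f_0\sqrt Ke^{(2+\eta)t}\le1$,
\begin{equation}
\av{\hat n}\le Ce^{(2+\eta)t},\qquad\varrho\le C\sqrt K\,e^{(2+\eta)t},
\end{equation}
where $C$ depends only on $\eta$ and $t_0$.
\end{lemma}

\begin{proof}
Let $P_n$ be the probability that $\hat n=n$, and let $\chi$ be nondecreasing. Loss cannot increase $\av{\chi(\hat n)}$. If an operator $X$ maps the sector $n$ to the sector $n+j$ with norm at most $x_n$, the Cauchy--Schwarz inequality gives
\begin{equation}
\left|\av{[X+X^\dagger,\chi(\hat n)]}\right|\le\sum_nx_n\,[\chi(n+j)-\chi(n)]\,(P_n+P_{n+j}).\label{shift}
\end{equation}
Take $\chi(n)=[n_0+\min(n,m)]^k$ with $k=36$, $m=\delta^2/K$ and $\delta=\eta/24$. Only $n<m$ contributes to the sum. Two terms of $H'$ change $\hat n$. The quadratic one has $j=2$ and $x_n=|\beta|^2(n+2)/2$. The cubic one has $j=1$ and $x_n=|\beta|\sqrt{Kn}\,(n+1)\le3\delta(n+1)$. Therefore
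\[
\frac d{dt}\av\chi\le k(1+2/n_0)^k\,(2|\beta|^2+6\delta)\av\chi.
\]
Choose $n_0$ so large that this rate is at most $k(2+\eta)$ after $t_0$. Then $\av\chi\le Ce^{k(2+\eta)t}$. By Jensen's inequality, the event $\hat n\le m$ contributes at most $Ce^{p(2+\eta)t}$ to $\av{(\hat n+1)^p}$ for $p\le3$.

For the complementary event, Markov's inequality and $e^{(2+\eta)t}\le K^{-1/2}$ give $\Pr(\hat n>m)\le CK^{18}$. In the original frame, Eq.~\eqref{shift} with $X=Ea^\dagger$ and $\chi=(n+1)^6$ gives $d\av\chi/dt\le C|E|\av\chi^{11/12}$. Equation~\eqref{cl} gives $|\alpha|^2+|\beta|^2\le f_0^2t^2$. Hence, in either frame,
\[
\av{(\hat n+1)^6}\le C(1+f_0t/\sqrt K)^{12}\le CK^{-18},
\]
because $f_0,t\le K^{-1/2}$. By Cauchy--Schwarz, the event $\hat n>m$ contributes at most $C$ to $\av{(\hat n+1)^3}$. The lemma now follows from $\varrho^2\le CK\av{(\hat n+1)^2}+CK^2\av{(\hat n+1)^3}$.
\end{proof}

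\subsection{The mean field}

In this subsection and the next, we fix a small $r>0$ in terms of $\eta$, and then require $\varepsilon$ to be small in terms of $r$. The symbol $O(\cdot)$ hides absolute constants, while $C$ may depend on $r$ and $\eta$. Put $\tau=\min(T,\gamma^{-1})\ge\frac12$ and $\Omega=\frac32+g/(sc)$. Then $1/\Omega\le\varepsilon$, $s^2\tau\le\varepsilon$ and $s^2\le2\varepsilon$. With the choice \eqref{par}, the normal modes $cb-sa$ and $ca+sb$ have frequencies $\frac32$ and $\Omega$.

\begin{lemma}\label{orbit}
Under the hypotheses of Theorem~\ref{main}, there are a time $t_0$ depending only on $r$ and a number $F$ with $|F-\frac12|\le r^2$ such that the following holds. On $[0,T]$ we have $|\beta|\le3$ and $\dot\beta=O(\Omega\varepsilon)$. On $[t_0,T]$ we have $\beta=1+O(r)$.
\end{lemma}

\begin{proof}
Let $\xi=c\beta-s\alpha$ and $y=s(c\alpha+s\beta)$, so that $\beta=c\xi+y$. Since $f=F/s$, Eq.~\eqref{cl} becomes
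\begin{align*}
\dot\xi&=-i\left(\tfrac32\xi-F-c|\beta|^2\beta\right)+\tfrac\gamma2(cy-s^2\xi),\\
\dot y&=-\left(i\Omega+\tfrac12\gamma c^2\right)y-icF+s^2\left(i|\beta|^2\beta+\tfrac12\gamma c\,\xi\right).
\end{align*}
These equations do not contain $K$. While $|\xi|\le2$, $|y|\le1$ and $t\le T$, integrating the second one gives $y=O(\Omega^{-1}+s^2\tau)=O(\varepsilon)$. In particular $|y|$ does not reach $1$. It follows that $\dot\beta=O(\Omega\varepsilon)$ and
\begin{equation}
\dot\xi=-i\left[(\tfrac32-|\xi|^2)\xi-F\right]+O(\varepsilon).\label{duff}
\end{equation}

First omit the error term, and write $u=|\xi|^2$. Conservation of energy along the orbit from the origin gives $4F\operatorname{Re}\xi=3u-u^2$. Hence
\begin{equation}
\dot u=2F\operatorname{Im}\xi,\qquad\dot u^2=\tfrac u4\left[16F^2-u(3-u)^2\right].\label{u}
\end{equation}
At $F=\frac12$ the bracket equals $(1-u)^2(4-u)$, so $u$ increases to $1$ and $\xi\to1$. Write $\xi=1+X+iY$ and $Z_\pm=(\sqrt3X\pm Y)/2$. The linearization at $\xi=1$ is $\dot X=Y/2$, $\dot Y=3X/2$. Let $\mathcal B$ be the box $|Z_\pm|\le r$. For $|F-\frac12|\le r^2$ and $\varepsilon\le r^2$, Eq.~\eqref{duff}, with or without its error term, gives
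\[
\dot Z_\pm=\pm\lambda Z_\pm+O(r^2)\quad\text{in }\mathcal B.
\]
An orbit in the interior of $\mathcal B$ can therefore leave only through a face $Z_+=\pm r$, and it does so transversally.

Choose $t_0$ so that the orbit with $F=\frac12$ is in the interior of $\mathcal B$ at $t_0$. Choose $F_-<\frac12<F_+$ within $r^2$ of $\frac12$, so close that the same holds for all $F\in[F_-,F_+]$, with $|\xi|\le\frac32$ up to $t_0$.

For $F=F_+$, Eq.~\eqref{u} shows that $\dot u$ is bounded below by a positive constant while the orbit remains in $\mathcal B$, so the orbit leaves. On the face $Z_+=-r$ we have $Y=Z_+-Z_-\le0$, which means $\dot u\le0$. The exit is therefore through $Z_+=r$.

For $F=F_-$, $u$ oscillates between $0$ and a simple zero of the bracket that lies below $1$, so the orbit again leaves. On the face $Z_+=r$ we have $\sqrt3X=Z_++Z_-\ge0$, which means $u\ge1$. The exit is therefore through $Z_+=-r$.

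Now restore the error term. For small $\varepsilon$, all orbits with $F\in[F_-,F_+]$ are still in the interior of $\mathcal B$ at $t_0$. The two transversal exits persist, at times less than a constant $C\le T$. We conclude by Wa\.zewski's shooting argument \cite{waz}. The sets of $F$ whose first exit after $t_0$ occurs before $T$ through $Z_+=r$, or through $Z_+=-r$, are relatively open, disjoint and nonempty. They cannot cover $[F_-,F_+]$. Some orbit therefore stays in $\mathcal B$ on $[t_0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $F$ from Lemma~\ref{orbit}, and put $q(t)=s^{-1}\sqrt Ke^{(2+\eta)t}$. For large $C$, Eq.~\eqref{master} is trivial if $t\le t_0$ or $q(t)>1$. We may thus assume $t>t_0$ and $q\le1$ up to time $t$. Lemma~\ref{mom} then applies with $f_0=1/s$ and gives $\varrho/s\le Cq$.

\emph{Step 1: separating the two normal modes.} Let $\vv d=(c\vv b-s\vv a)/s$ and $\vv v=c\vv a+s\vv b$. Let $J$ and $G(t)$ be the real $2\times2$ matrices of the maps $z\mapsto iz$ and $z\mapsto i(2|\beta|^2z+\beta^2z^*)$. Since $\vv a=c\vv v-s^2\vv d$ and $\vv b=s(c\vv d+\vv v)$, Eq.~\eqref{drift} becomes
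\begin{align}
\vv d'&=\left[G-\tfrac32J+O(s^2)\right]\vv d+c\left(G+\tfrac\gamma2\right)\vv v+\tfrac cs\vv R,\\
\vv v'&=-\left(\Omega J+\tfrac\gamma2\right)\vv v+O(s^2)\vv d+O(s^2)\vv v+s\vv R.\label{v}
\end{align}
Each $O(\cdot)$ here is a real matrix of the stated size. Define
\[
\vv w=\vv d+\Omega^{-1}c\left(G+\tfrac\gamma2\right)J^{-1}\vv v.
\]
The term $c(G+\frac\gamma2)\vv v$ cancels in $\vv w'$. Since $\dot G/\Omega=O(\varepsilon)$,
\begin{equation}
\vv w'=\left[G-\tfrac32J+O(\varepsilon)\right]\vv w+O(\varepsilon)\vv v+O(s^{-1})\vv R.
\end{equation}
At $\beta=1$, the matrix $G-\frac32J$ is the linearization found in Lemma~\ref{orbit}. Put $W_\pm=e_\pm\cdot\vv w$, with unit vectors $e_\pm=(\sqrt3,\pm1)/2$. After $t_0$,
\[
W_\pm'=\pm\lambda W_\pm+O(r)\vv w+O(\varepsilon)\vv v+O(s^{-1})\vv R.
\]

\emph{Step 2: removing the growing variable.} Let $\vv z=(W_-,\vv v)$. Write the linear parts of $W_+'$ and $\vv z'$ as $A_{11}W_++A_{12}\vv z$ and $A_{21}W_++A_{22}\vv z$. Let $h=(h_-,h_v)\in\mathbb R\times\mathbb R^2$ solve
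\[
\dot h=A_{21}+A_{22}h-h(A_{11}+A_{12}h),\qquad h(t_0)=0.
\]
As $J$ is antisymmetric, while $|h|\le1$ we have
\[
\tfrac d{dt}|h_-|\le-[2\lambda-O(r)]|h_-|+O(r),\qquad\tfrac d{dt}|h_v|\le-[\lambda-O(r)]|h_v|+O(s^2).
\]
Thus $h_-=O(r)$ and $h_v=O(s^2)$ on $[t_0,T]$. By construction, the linear part of $(\vv z-hW_+)'$ is $(A_{22}-hA_{12})(\vv z-hW_+)$. The components $O_1=W_--h_-W_+$ and $\tilde{\vv v}=\vv v-h_vW_+$ therefore satisfy
\begin{align*}
O_1'&=-[\lambda+O(r)]O_1+O(\varepsilon)\tilde{\vv v}+O(s^{-1})\vv R,\\
\tilde{\vv v}'&=-\left(\Omega J+\tfrac\gamma2\right)\tilde{\vv v}+O(s^2)O_1+O(s^2)\tilde{\vv v}+O(s)\vv R.
\end{align*}
Their cavity parts are
\begin{equation}
O_1^a=-[e_-+O(r)]\cdot\vv a,\qquad\tilde{\vv v}^a=[1+O(s^2)]\vv a.\label{parts}
\end{equation}

\emph{Step 3: bounding the second moments.} Let $\sigma_1^2=\av{O_1^2}$ and $\sigma_2^2=\av{\tilde{\vv v}^T\tilde{\vv v}}$. Equation~\eqref{ito} and Cauchy--Schwarz give
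\begin{align}
\tfrac d{dt}\sigma_1^2&\le-2[\lambda-O(r)]\sigma_1^2+[1+O(r)]\tfrac\gamma2+C\sigma_1(\varepsilon\sigma_2+q),\label{s1}\\
\tfrac d{dt}\sigma_2^2&\le-\gamma(\sigma_2^2-1)+Cs^2(1+\sigma_2^2+\sigma_1\sigma_2).\label{s2}
\end{align}
On $[0,t_0]$, Lemma~\ref{mom} gives $\av{\hat n}\le C$, so $\av{\vv d^T\vv d}\le C/s^2$. Hence $\sigma_1(t_0)\le C/s$. Since $\av{\vv v^T\vv v}=1$ initially, Eqs.~\eqref{ito} and \eqref{v} give $\sigma_2(t_0)^2\le1+Cs$.

As long as $\sigma_2\le2$, the last term of Eq.~\eqref{s1} is at most $r\sigma_1^2+C(\varepsilon^2+q^2)$. Since $q$ is increasing, Gronwall's inequality yields
\begin{equation}
\sigma_1^2\le[1+O(r)]\frac\gamma{4\lambda}+C\left[\varepsilon^2+s^{-2}e^{-2(\lambda-\eta)t}+q^2\right].\label{sig}
\end{equation}
In particular $\sigma_1\le C(1+s^{-1}e^{-t/2})$. Inserting this in Eq.~\eqref{s2} and integrating gives
\[
\sigma_2^2\le1+C(s+s^2\tau)\le1+r^2
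\]
for small $\varepsilon$. So $\sigma_2$ never reaches $2$, and both bounds hold throughout.

\emph{Step 4: applying Lemma~\ref{cov}.} The components of $\vv d$ commute with those of $\vv v$, so two orthogonal unit components of $\tilde{\vv v}$ have commutator $\pm i[1+O(s^2)]$. Their second moments have sum at most $1+r^2$ and, by the uncertainty relation, product at least $\frac14-O(r^2)$. Each is therefore at most $\frac12+O(r)$. Let $O_2$ be the component of $\tilde{\vv v}$ orthogonal to $e_-$. By Eq.~\eqref{parts}, $|\kappa_a|=1+O(r)$. Lemma~\ref{cov} gives
\[
\frac1{1+e^{E_N}}\le\frac{\Delta O_1\Delta O_2}{|\kappa_a|}\le[1+O(r)]\frac{\sigma_1}{\sqrt2}.
\]
Together with Eq.~\eqref{sig} and $8\lambda=4\sqrt3$, this proves Eq.~\eqref{master} when $r$ is small enough.\hfill$\square$

\subsection{The lower bound on $\mathcal T$ in Theorem \ref{life}}

Here all constants are absolute. Take $\omega_a=\omega_b=g=\mu=1$ and $\gamma\le1$. Fix a smooth function $\beta(t)\in[0,1]$ with $\beta(0)=\dot\beta(0)=0$ and $\beta=1$ for $t\ge1$. Define $\alpha$ by the second equation in \eqref{cl}, and then $f$ by the first. Then $\alpha(0)=0$ and $|f|\le C$. For $t\ge1$ we have $\alpha=0$ and $f=-1$.

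For $t\ge1$ and $\gamma=0$, the linear part of Eq.~\eqref{drift} is
\[
x_a'=p_a+p_b,\qquad p_a'=-x_a-x_b,\qquad x_b'=p_a,\qquad p_b'=2x_b-x_a.
\]
Its characteristic polynomial is $z^4+3z^2+3$. The four roots are simple, and two of them form a conjugate pair with negative real part. Let $O_1+iO_2$ be an eigen-observable for one root of this pair, with $O_1,O_2$ Hermitian. The commutator $[O_1,O_2]$ is conserved by the linear Hamiltonian flow and also decays under it. It must vanish, so $\kappa_a=-\kappa_b$.

Suppose that a nonzero real combination $O$ of $O_1,O_2$ had no transmon part. The equations above would give $[O,O']\ne0$. But $O'$ lies in the same commuting plane, which is a contradiction. The transmon parts of $O_1$ and $O_2$ are thus independent, and $\kappa_a=-\kappa_b\ne0$.

Simple eigenvalues and their normalized eigenvectors depend continuously on $\gamma$. So for all $\gamma$ below an absolute constant, the decay rate and $|\kappa_a|$ are both at least some $c_1>0$. For $\sigma^2=\av{O_1^2+O_2^2}$, Eq.~\eqref{ito} then gives
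\[
\tfrac d{dt}\sigma^2\le-c_1\sigma^2+C(\gamma+\varrho^2).
\]
Apply Lemma~\ref{mom} with $\eta=\frac12$ to bound $\varrho$ and $\sigma(1)$, and then apply Lemma~\ref{cov}. With units restored,
\begin{equation}
\frac1{1+e^{E_N(t)}}\le C\left[\frac\gamma\mu+e^{-c_1\mu t}+\frac{E_c}\mu e^{5\mu t}\right].
\end{equation}
Outside the range of Lemma~\ref{mom} this inequality is trivial for large $C$. Take $\mu=C'\gamma e^M$ with $C'$ large. Then $E_N\ge M$ on an interval of length $\ln(\mu/E_c)/(5\mu)-O(1)$ as $E_c\to0$. As before, Eq.~\eqref{Nbound} allows $\ln(\mu/E_c)=(1-o(1))\ln\bar N$. This proves the bound with $c_0=1/(5C')$.\hfill$\square$

\section{Covariance matrix and entropy production}\label{B}

\subsection{Proof of Lemma \ref{cov}}

Partial transposition sends $p_b$ to $-p_b$, so it replaces the commutator $i(\kappa_a+\kappa_b)$ by $i(\kappa_a-\kappa_b)$. In its Williamson basis, the partially transposed covariance matrix is at least $\nu_-$ times the identity, with equality on one canonical pair. Hence
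\begin{equation}
\frac1{2\nu_-}=\max_{O_1,O_2}\frac{|\kappa_a-\kappa_b|}{2\Delta O_1\Delta O_2}.\label{var}
\end{equation}
The uncertainty relation $|\kappa_a+\kappa_b|\le2\Delta O_1\Delta O_2$ now gives $|Q-1/(2\nu_-)|\le1$. This proves the first statement.

For the second, we may assume that $\nu_-<\frac12$ and $\|\rho^{T_b}\|_1<\infty$. Choose a maximizing pair in Eq.~\eqref{var} with zero means, $\kappa_a-\kappa_b=1$, and both variances equal to $\nu_-$. Let $W$ be the average of $e^{i(k_1O_1+k_2O_2)}$ over independent centered Gaussian variables $k_1,k_2$ of variance $2z$. From $\cos x\ge1-x^2/2$ we get $\Tr\rho W\ge1-2z\nu_-$.

The operator $W^{T_b}$ is the same average for a canonical pair $(x,p)$, so its Weyl symbol is $e^{-z(x^2+p^2)}$. By Mehler's formula its eigenvalues are $(1-z)^n/(1+z)^{n+1}$, $n\ge0$, and its norm is $1/(1+z)$. Since $\Tr\rho W=\Tr\rho^{T_b}W^{T_b}$,
\[
\|\rho^{T_b}\|_1\ge(1+z)(1-2z\nu_-).
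\]
At $z=(1-2\nu_-)/(4\nu_-)$, the right side equals $(1+2\nu_-)^2/(8\nu_-)=\cosh^2(E_N/2)$.\hfill$\square$

\subsection{Proof of Theorem \ref{conv}}

We relate the entropy production to the Wigner--Yanase skew information, and the skew information to $Q$. The first step is in the spirit of the quantum de Bruijn identity \cite{konig} and of the entropy bounds in Refs.~\cite{das,yoshimura}. The second is a two-observable form of the skew-information uncertainty relation \cite{luo}.

Work in the original frame, with all operators compressed to $\hat n\le m$. The compressed operators satisfy $[a,a^\dagger]\le1$. Mix the initial state with a small multiple of the identity, so that $\rho(t)$ has full rank. Let $p_i$ be its eigenvalues and $a_{ij}$ the matrix elements of $a$ in its eigenbasis. Put
\[
S=-\Tr\rho\ln\rho,\qquad I=\|[a,\sqrt\rho]\|_2^2=\sum_{ij}|a_{ij}|^2(\sqrt{p_i}-\sqrt{p_j})^2.
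\]
The Hamiltonian does not change $S$. The inequality $\ln x\ge1-1/x$ at $x=\sqrt{p_j/p_i}$ gives $p_j\ln(p_j/p_i)\ge p_j-p_i+(\sqrt{p_j}-\sqrt{p_i})^2$. Therefore
\begin{equation}
\dot S=\gamma\sum_{ij}|a_{ij}|^2p_j\ln\frac{p_j}{p_i}\ge\gamma\left(I-\av{[a,a^\dagger]}\right)\ge\gamma(I-1).
\end{equation}
At fixed $N$, the entropy of two modes is largest in the thermal state, which gives $0\le S\le2[1+\ln(1+N/2)]$. Hence
\begin{equation}
\int_{t_1}^{t_2}(I-1)\,dt\le\frac2\gamma\left[1+\ln\left(1+\frac{N(t_2)}2\right)\right].\label{Iint}
\end{equation}

Now let $(X_1,X_2)=(x_a,p_a)$, and let $O_1,O_2$ be compressed linear observables with their means subtracted. The Hermitian operators $U_j=i[X_j,\sqrt\rho]$ and $V_k=\{O_k,\sqrt\rho\}$ satisfy
\[
\|U_1\|_2^2+\|U_2\|_2^2=2I,\qquad\|V_k\|_2\le2\Delta O_k,\qquad\Tr U_jV_k=\av{i[O_k,X_j]}.
\]
A $2\times2$ determinant of inner products is at most the product of the four norms. Thus
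\begin{equation}
\left|\det\big(\av{i[O_k,X_j]}\big)_{jk}\right|\le4I\,\Delta O_1\Delta O_2.\label{det}
\end{equation}
Also $\|U_j\|_2^2\le2\av{X_j^2}$, so $I\le2N+1$.

Finally let $m\to\infty$, with the admixture of the identity vanishing fast enough that all moments converge. The left side of Eq.~\eqref{det} tends to $|\kappa_a|$. At every time we obtain $Q\le4\liminf_mI$, and Lemma~\ref{cov} gives
\[
e^{E_N}\le1+4\liminf_{m\to\infty}I.
\]
The first inequality in Eq.~\eqref{budget} follows from $I\le2N+1$. The second follows from Eq.~\eqref{Iint} and Fatou's lemma.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{blais} A. Blais, A. L. Grimsmo, S. M. Girvin, and A. Wallraff, Rev. Mod. Phys. \textbf{93}, 025005 (2021).
\bibitem{wu} J.-Z. Wu, L.-E Lu, X. Zhao, and Y.-H. Ma, \emph{Entanglement generation in capacitively coupled Transmon-cavity system}, arXiv:2402.10244.
\bibitem{rice} P. R. Rice, J. Gea-Banacloche, M. L. Terraciano, D. L. Freimund, and L. A. Orozco, arXiv:quant-ph/0601208.
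\bibitem{meaney} C. P. Meaney, R. H. McKenzie, and G. J. Milburn, arXiv:1010.4094.
\bibitem{stannigel} K. Stannigel, P. Rabl, and P. Zoller, arXiv:1112.1690.
\bibitem{clerk} Y.-D. Wang and A. A. Clerk, arXiv:1301.5553; M. J. Woolley and A. A. Clerk, arXiv:1404.2672.
\bibitem{enk} S. J. van Enk, Phys. Rev. Lett. \textbf{91}, 017902 (2003).
\bibitem{galve} F. Galve, L. A. Pach\'on, and D. Zueco, arXiv:1002.1923.
\bibitem{arisoy} O. Ar{\i}soy, J.-T. Hsiang, and B.-L. Hu, arXiv:2301.00256.
\bibitem{yu} C. Yu, M. Tian, F.-X. Sun, and Q. He, \emph{Asymptotic entanglement across dynamical regimes of a dissipative bosonic dimer}, arXiv:2608.29672.
\bibitem{simon} R. Simon, Phys. Rev. Lett. \textbf{84}, 2726 (2000).
\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{wolf} M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett. \textbf{96}, 080502 (2006).
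\bibitem{giov} V. Giovannetti, S. Mancini, D. Vitali, and P. Tombesi, Phys. Rev. A \textbf{67}, 022320 (2003).
\bibitem{hyllus} P. Hyllus and J. Eisert, arXiv:quant-ph/0510077.
\bibitem{kim} M. S. Kim, W. Son, V. Bu\v{z}ek, and P. L. Knight, Phys. Rev. A \textbf{65}, 032323 (2002); X.-B. Wang, Phys. Rev. A \textbf{66}, 024303 (2002).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974); I. Rodnianski and B. Schlein, Commun. Math. Phys. \textbf{291}, 31 (2009).
\bibitem{waz} T. Wa\.zewski, Ann. Soc. Polon. Math. \textbf{20}, 279 (1947).
\bibitem{konig} R. K\"onig and G. Smith, IEEE Trans. Inf. Theory \textbf{60}, 1536 (2014).
\bibitem{das} S. Das, S. Khatri, G. Siopsis, and M. M. Wilde, arXiv:1707.06584.
\bibitem{yoshimura} K. Yoshimura and R. Hamazaki, arXiv:2610.01112.
\bibitem{luo} S. Luo, Phys. Rev. Lett. \textbf{91}, 180403 (2003).
\end{thebibliography}

\end{document}
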